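\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\def \Leb {{\mathcal{L}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Sharp remainders in the spectral lower bound\\ for the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $v_\Omega$ be the torsion function of an open set $\Omega$, and let $\lambda(\Omega)$ be the bottom of its Dirichlet spectrum. The product $G(\Omega)=\|v_\Omega\|_\infty\lambda(\Omega)$ is known to have infimum $1$. We determine how fast this value can be approached. In $\R^m$ we obtain a remainder in terms of the measure of $\Omega$, with asymptotically sharp constant. For planar sets with $n$ holes we show that the infimum of $G-1$ lies between $1.35\,n^{-1/2}$ and $1.42\,n^{-1/2}$ for large $n$. On Riemannian manifolds, without any curvature hypothesis, we find the best lower bound for $\|v_\Omega\|_\infty$ in terms of $\lambda(\Omega)$ and the Cheeger constant $h(\Omega)$, for all values of these two quantities. In particular $\lambda(\Omega)\ge\|v_\Omega\|_\infty^{-1}+\frac1{10}h(\Omega)^2$, and $\frac1{10}$ is optimal. It follows that a simply connected planar set with inradius $r$ satisfies $G(\Omega)\ge\frac{25}{24}$ and $\lambda(\Omega)>0.73\,r^{-2}$.
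\end{abstract}

\noindent{\it AMS} 2020 {\it subject classifications.} 35P15; 35J25; 49Q10; 58J32.

\section{Introduction\label{sec1}}

Let $\Omega$ be a non-empty open subset of $\R^m$, $m\ge2$, or of a Riemannian manifold without boundary. The torsion function $v_\Omega(x)$ is the mean time for which Brownian motion with generator $\Delta$, started at $x$, survives in $\Omega$. When finite, it is the smallest non-negative solution of $-\Delta v=1$ in $\Omega$. We write $\|\cdot\|_p$ for the $\Leb^p$ norm, and put
\begin{equation*}
\lambda(\Omega)=\inf_{\phi\in C_c^\infty(\Omega)\setminus\{0\}}\frac{\|D\phi\|_2^2}{\|\phi\|_2^2},\qquad G(\Omega)=\|v_\Omega\|_\infty\lambda(\Omega),
\end{equation*}
the latter being defined if $v_\Omega$ is bounded. One always has
\begin{equation}\label{e1}
G(\Omega)\ge1.
\end{equation}
See \cite{BC}, \cite{vdBC}, \cite{V}, \cite{BMW} for \eqref{e1} and for upper bounds on $G$.

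Van den Berg \cite[Theorem 1]{vdB} proved that the constant in \eqref{e1} cannot be increased, even for bounded connected sets in $\R^m$. His example is a cube with $N^m$ small balls removed, for which $G\le1+O(N^{-1/3})$. Henrot, Lucardesi and Philippin \cite{HLP} obtained the sharpness of \eqref{e1} independently, by homogenisation. Neither paper gives a positive lower bound for $G-1$. Such a bound is known for convex sets, where $G\ge\pi^2/8$ by Payne \cite{Pa}. For simply connected planar sets van den Berg and Bucur \cite{vdBB} showed that $G\ge1+\eta$ for some $\eta>0$. A remainder for the related inequality of P\'olya for $\|v_\Omega\|_1\lambda(\Omega)$ was found in \cite{vdBFNT}.

Our first theorem determines how large a set must be if $G$ is close to $1$. We denote the measure of the unit ball by $\omega_m$, and the first positive zero of the Bessel function $J_\nu$ by $j_\nu$.

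\begin{theorem}\label{the1}
Let $m\ge2$ and $j=j_{(m-2)/2}$. There exists $A<\infty$, depending on $m$ only, such that every open set $\Omega\subset\R^m$ with $|\Omega|\le\omega_mR^m$ satisfies
\begin{equation}\label{e2}
\lambda(\Omega)\ge\frac1{\|v_\Omega\|_\infty}+\frac{j^2}{\big(R+A\|v_\Omega\|_\infty^{1/2}\big)^2}.
\end{equation}
The constant $j^2$ is optimal. More precisely, as $\epsilon\downarrow0$,
\begin{equation}\label{e3}
\inf\big\{|\Omega|\lambda(\Omega)^{m/2}:G(\Omega)<1+\epsilon\big\}=\omega_mj^m\epsilon^{-m/2}\big(1+O(\epsilon^{1/2})\big),
\end{equation}
and \eqref{e3} also holds with the infimum restricted to bounded connected sets.
\end{theorem}

\noindent Thus, to leading order, the bound $\|v_\Omega\|_\infty^{-1}$ and the Faber-Krahn bound $j^2R^{-2}$ may be added.

In the plane the approach to $1$ is also restricted by topology. A \emph{hole} of $\Omega\subset\R^2$ is a bounded component of $\R^2\setminus\Omega$. Let $G_n$ be the infimum of $G$ over all planar open sets with at most $n$ holes. The example in \cite{vdB} gives $G_n\le1+O(n^{-1/6})$. The true order is $n^{-1/2}$.

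\begin{theorem}\label{the2}
We have
\begin{equation}\label{e4}
\frac{j_1}{\sqrt8}\le\liminf_{n\to\infty}n^{1/2}(G_n-1)\le\limsup_{n\to\infty}n^{1/2}(G_n-1)\le\frac{j_1}{\sqrt8}(\log3)^{1/2}.
\end{equation}
\end{theorem}

\noindent The two constants are $1.354\ldots$ and $1.419\ldots$. Since $G_n$ is non-increasing, it follows that $(n+1)^{1/2}(G_n-1)$ lies between two positive constants for all $n\ge0$.

On Riemannian manifolds we measure the size of $\Omega$ by its Cheeger constant $h(\Omega)$, the infimum of $|\partial E|/|E|$ over smooth open sets $E\Subset\Omega$. Cheeger's inequality \cite{Ch} states that $\lambda(\Omega)\ge h(\Omega)^2/4$. In this setting we can solve the extremal problem exactly. For $h>0$ and $\Lambda>h^2/4$ let $k=(\Lambda-h^2/4)^{1/2}$, and
\begin{equation}\label{e5}
\F(h,\Lambda)=\inf_{0<L<\pi/k}\bigg\{\frac{hL-1+e^{-hL}}{h^2}+\frac{1-e^{-hL}}{2hk\tan(kL/2)}\bigg\}.
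\end{equation}

\begin{theorem}\label{the3}
Let $\Omega$ be an open subset of a Riemannian manifold.
\begin{enumerate}
\item[\textup{(i)}] If $h(\Omega)\ge h$ and $\lambda(\Omega)\le\Lambda$, then $\|v_\Omega\|_\infty\ge\F(h,\Lambda)$.
\item[\textup{(ii)}] For all $h>0$, $\Lambda>h^2/4$ and $m\ge3$, the bound in \textup{(i)} is best possible among bounded connected open subsets of complete $m$-dimensional manifolds.
\item[\textup{(iii)}] If $v_\Omega$ is bounded, then
\begin{equation}\label{e6}
\lambda(\Omega)\ge\frac1{\|v_\Omega\|_\infty}+\frac{h(\Omega)^2}{10}.
\end{equation}
The constant $\frac1{10}$ is best possible in the class described in \textup{(ii)}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $\Omega\subset\R^2$ is open and simply connected, with finite inradius $r(\Omega)$, then
\begin{equation*}
G(\Omega)\ge\frac{25}{24},\qquad\lambda(\Omega)>\frac{0.73}{r(\Omega)^2}.
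\end{equation*}
\end{corollary}

\noindent The first inequality gives the value $\eta=\frac1{24}$ in the theorem of \cite{vdBB}. The second was proved with the constant $\frac14$ by Makai \cite{Ma}. The best previous constant known to us is $0.619\ldots$, due to Ba\~nuelos and Carroll \cite{BC}.

Some questions remain open. We do not identify the error term in \eqref{e3}, and we do not close the gap of about $5\%$ in \eqref{e4}. The constants in Corollary \ref{cor} are not claimed to be optimal.

Theorems \ref{the1}, \ref{the2} and \ref{the3} are proved in Sections \ref{sec2}, \ref{sec3} and \ref{sec4}, and Corollary \ref{cor} in Section \ref{sec5}.

We record two standard facts. First, if $v>0$ and $-\Delta v=1$ in $\Omega$, then an integration by parts gives
\begin{equation}\label{e7}
\int_\Omega|D(vf)|^2=\int_\Omega v^2|Df|^2+\int_\Omega vf^2,\qquad f\in C_c^\infty(\Omega).
\end{equation}
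This remains true if $\Omega$ is bounded, $v$ and $f$ are Lipschitz on $\supp f$, and $vf=0$ on $\partial\Omega$. Identity \eqref{e7}, which implies \eqref{e1}, also underlies the effective potential of \cite{ADFJM}. Second, $v_\Omega$ increases with $\Omega$, while $\lambda(\Omega)$ is the infimum of $\lambda(\Omega')$ over smooth connected $\Omega'\Subset\Omega$.

\section{Proof of Theorem \ref{the1}\label{sec2}}

The right-hand side of \eqref{e2} decreases in $\|v_\Omega\|_\infty$. By exhaustion and scaling, it suffices to prove \eqref{e2} when
\begin{equation}\label{e8}
\Omega\text{ is bounded, connected and smooth, and }\|v_\Omega\|_\infty=1.
\end{equation}
We assume \eqref{e8} in Lemmas \ref{lem1}--\ref{lem3}. The letters $c,C$ denote positive constants depending on $m$ only, and $\Ha$ is $(m-1)$-dimensional Hausdorff measure.

Extend $v=v_\Omega$ by $0$, and put $u=1-v$. Then $u$ is Lipschitz, $0\le u\le1$, and $\Delta u\le1$ on $\R^m$ in the sense of distributions, with equality in $\Omega$. Let $\varphi>0$ be the first eigenfunction, with $\|\varphi\|_2=1$, extended by $0$, and let $\psi=\varphi/v$. By Hopf's lemma $\psi$ is smooth on $\overline\Omega$. It is real analytic and non-constant in $\Omega$, so its level sets have measure $0$. By \eqref{e7},
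\begin{equation}\label{e9}
\lambda(\Omega)-1=E_1+E_2,\qquad E_1=\int_\Omega v^2|D\psi|^2,\qquad E_2=\int_\Omega uv\psi^2.
\end{equation}
We would like to apply the Faber-Krahn inequality to $\psi$, but the weight $v^2$ vanishes on $\partial\Omega$, whose geometry is uncontrolled. Lemma \ref{lem2} below shows that $E_2$ compensates for this.

\begin{lemma}\label{lem1}
If $z\in\R^m$ and $0<r\le1$, then
\begin{equation*}
r^{-m}\int_{B(z;r)}\big(u+r|Du|\big)\le C\big(u(z)+r^2\big)^{1/2}.
\end{equation*}
\end{lemma}
\begin{proof}
On $B(z;3r)$ the function $w(y)=u(y)+(9r^2-|y-z|^2)/(2m)$ is superharmonic, and $0<w\le4$. Hence
\begin{equation*}
\int_{B(z;r)}w^2\le4\int_{B(z;r)}w\le Cr^mw(z)\le Cr^m(u(z)+r^2).
\end{equation*}
Testing $\Delta w\le0$ with $\zeta^2/w$, where $\zeta\in C_c^\infty(B(z;3r))$, gives $\int\zeta^2w^{-2}|Dw|^2\le4\int|D\zeta|^2$. So $\int_{B(z;r)}w^{-2}|Dw|^2\le Cr^{m-2}$. Since $u\le w$ and $|Du|\le|Dw|+r$ on $B(z;r)$, the lemma follows by Cauchy-Schwarz.
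\end{proof}

\begin{lemma}\label{lem2}
There exists $\eta\in(0,\frac14)$, depending on $m$ only, with the following property. Let $F=\{u\le\eta\}$ and $W=\{\eta<u<\frac12\}$. If $s>0$ is a regular value of $\psi$, $U=\{x\in\Omega:\psi(x)>s\}$, and $S=\{x\in\Omega:\psi(x)=s\}$, then
\begin{equation}\label{e10}
m\omega_m^{1/m}|U\cap F|^{(m-1)/m}\le\Ha(S\cap F)+C\Ha(S\cap W)+C|U\cap W|.
\end{equation}
\end{lemma}
\begin{proof}
We extend $1_U$ from the non-empty compact set $F$ to $\R^m$ by averaging over Whitney balls. Let $d(x)=\dist(x,F)$. Put $\theta=1_U$ on $F$, and for $x\notin F$ put
\begin{equation*}
B_x=B(x;d(x)/2),\qquad\theta(x)=|U\cap B_x|/|B_x|.
\end{equation*}
Outside $F$ the function $\theta$ is locally Lipschitz, with $|D\theta|\le C/d$. Define
\begin{equation*}
f=\min\{1,(3\theta-1)_+\}\,\big(1-\eta^{-1/2}d\big)_+.
\end{equation*}

Suppose that $0<d(x)<\eta^{1/2}$. Lemma \ref{lem1}, with $r=2d(x)$ and $z$ a point of $F$ nearest to $x$, gives
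\begin{equation*}
\int_{B_x}\big(u+d(x)|Du|\big)\le C\eta^{1/2}|B_x|.
\end{equation*}
Hence $|\{u\ge\frac14\}\cap B_x|\le\frac16|B_x|$ if $\eta$ is small. Also, by the coarea formula, there is $t\in(\frac14,\frac12)$ with $\Ha(\{u=t\}\cap B_x)\le C\eta^{1/2}d(x)^{m-1}$. Let $E=U\cap\{u<t\}$, and note that $u>\eta$ on $B_x$. If $\theta(x)\ge\frac13$, then
\begin{equation}\label{e11}
|U\cap W\cap B_x|\ge|E\cap B_x|\ge\tfrac16|B_x|.
\end{equation}
If moreover $\theta(x)\le\frac23$, then the relative isoperimetric inequality in $B_x$ gives
\begin{equation}\label{e12}
c\,d(x)^{m-1}\le\Ha(\partial E\cap B_x)\le\Ha(S\cap W\cap B_x)+C\eta^{1/2}d(x)^{m-1}.
\end{equation}
The constants so far do not depend on $\eta$. We fix $\eta$ so small that the last term in \eqref{e12} is at most half the left-hand side. By \eqref{e11} and \eqref{e12},
\begin{equation*}
|Df(x)|\le Cd(x)^{-m}\big(\Ha(S\cap W\cap B_x)+|U\cap W\cap B_x|\big)\quad\text{for a.e. }x\notin F.
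\end{equation*}
If $y\in B_x$, then $|x-y|<d(y)\le\frac32d(x)$. So the integral of $d(x)^{-m}$ over $\{x:y\in B_x\}$ is at most $C$, and by Tonelli's theorem
\begin{equation}\label{e13}
\int_{\R^m\setminus F}|Df|\le C\Ha(S\cap W)+C|U\cap W|.
\end{equation}

Near each point of $F\setminus S$ the function $\theta$ is constant. Thus $f$ is locally Lipschitz outside $S\cap F$, which is a compact subset of a smooth hypersurface, and its gradient vanishes a.e.\ on $F$. As $0\le f\le1$, it follows that $f\in BV(\R^m)$, and that the singular part of its derivative is a jump part of mass at most $\Ha(S\cap F)$; see \cite[Proposition 4.4]{AFP}. By the sharp Sobolev inequality the total variation of $f$ is at least $m\omega_m^{1/m}\|f\|_{m/(m-1)}$. Since $f=1$ on $U\cap F$, this and \eqref{e13} give \eqref{e10}.
\end{proof}

Let $\Psi$ be the symmetric decreasing rearrangement of $\psi1_F$. We have $u^2\le uv$ on $F$, and $v^2\le uv/\eta$ outside $F$. Hence
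\begin{equation}\label{e14}
\|\psi1_F-\varphi\|_2^2\le E_2/\eta,\qquad\|\Psi\|_2^2\ge\int_F\varphi^2\ge1-E_2/\eta.
\end{equation}
The next proof transplants a radial function onto the level sets of $\psi$. This idea comes from the method of Bossel and Daners for the Robin problem; see \cite{Da}.

\begin{lemma}\label{lem3}
Let $|\Omega|\le\omega_mR^m$, and let $X$ be a Lipschitz vector field on $B(0;R)$ with $|X|\le\beta\le1$. Then
\begin{equation*}
\int\big(\dv X-|X|^2\big)\Psi^2\le E_1+C\beta E_2.
\end{equation*}
\end{lemma}
\begin{proof}
Write $\{\Psi>s\}=B(0;\varrho(s))$. Let $b(r)^2$ be the mean of $|X|^2$ over $\partial B(0;r)$, with $b\ge0$, and let $\tilde b=b(\varrho(\psi))$. Put $\Theta=1_F+C1_W$, with $C$ as in \eqref{e10}. By the divergence theorem, Sard's theorem, Lemma \ref{lem2} and the coarea formula,
\begin{align*}
\int\Psi^2\dv X&\le\int_0^\infty2s\,b(\varrho(s))\,m\omega_m\varrho(s)^{m-1}\,ds\\
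&\le\int_\Omega2\psi\tilde b\,\Theta|D\psi|+C\beta\int_W\psi^2
\le E_1+\int_\Omega\frac{\Theta^2}{v^2}\tilde b^2\psi^2+C\beta\int_W\psi^2.
\end{align*}
Now $\Theta^2v^{-2}\le1_F+Cuv$ and $1_W\le Cuv$. So the right-hand side is at most $E_1+\int_F\tilde b^2\psi^2+C\beta E_2$. As the level sets of $\psi$ are null, $\varrho(\Psi(x))=|x|$ a.e.\ on $\{\Psi>0\}$. By equimeasurability,
\begin{equation*}
\int_F\tilde b^2\psi^2=\int b(|x|)^2\Psi^2=\int|X|^2\Psi^2.\qedhere
\end{equation*}
\end{proof}

All our Euclidean examples come from the following lemma. The sets are sublevel sets of a potential, so the bound on the torsion function is automatic.

\begin{lemma}\label{lem4}
Let $B\subset\R^m$ be an open ball, and let $Z\subset B$ be finite. Let $w:B\to[0,\infty]$ be continuous, with $w=\infty$ on $Z$ and $\Delta w=1$ on $B\setminus Z$. Let $f\in C_c^\infty(B)$, $\|f\|_2=1$, $I=\int wf^2$, and $\tau>2I$. Then some component $\Omega$ of $\{w<\tau\}$ satisfies
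\begin{equation}\label{e15}
\|v_\Omega\|_\infty\le\tau,\qquad\lambda(\Omega)\le\frac1\tau+\frac{\|Df\|_2^2+I\tau^{-2}}{1-2I/\tau}.
\end{equation}
If $m=2$, then $\Omega$ has at most $\#Z$ holes.
\end{lemma}
\begin{proof}
Let $\Omega$ be a component with the least first eigenvalue. By minimality of the torsion function, $v_\Omega\le\tau-w\le\tau$. The function $V=(1-w/\tau)_+$ satisfies $V\le V^2+w/\tau$ and $V^2\ge1-2w/\tau$. By \eqref{e7},
\begin{equation*}
\int|D(Vf)|^2\le\|Df\|_2^2+\frac1\tau\int V^2f^2+\frac I{\tau^2},\qquad\int V^2f^2\ge1-\frac{2I}\tau.
\end{equation*}
Using $Vf$ as a test function for $\{w<\tau\}$ gives \eqref{e15}.

Let $m=2$, and suppose that a hole $K$ of $\Omega$ misses $Z$. Then $K$ is a compact component of $\R^2\setminus\Omega$ contained in $B\setminus Z$. So it has an open neighbourhood $O\Subset B\setminus Z$ with $\partial O\subset\Omega$. By the maximum principle $w<\tau$ in $O$, which contradicts $w=\tau$ on $\partial K$. Hence each hole contains a point of $Z$.
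\end{proof}

\noindent{\it Proof of Theorem \ref{the1}.}
Assume \eqref{e8}. Let $\phi$ be the first eigenfunction of $B(0;R+A)$, with eigenvalue $\mu=j^2(R+A)^{-2}$, and let $X=-D\phi/\phi$. Then $\dv X-|X|^2=\mu$. By Hopf's lemma and scaling, $|X|\le C/A$ on $B(0;R)$. For large $A$, Lemma \ref{lem3} and \eqref{e14} give
\begin{equation*}
\mu\le E_1+\Big(\frac CA+\frac{j^2}{\eta A^2}\Big)E_2.
\end{equation*}
We choose $A$ such that the bracket is at most $1$. Then \eqref{e2} follows from \eqref{e9}.

If $|\Omega|=\omega_mR^m$ and $G(\Omega)<1+\epsilon$, then by \eqref{e1} and \eqref{e2},
\begin{equation*}
R\lambda(\Omega)^{1/2}\ge R\|v_\Omega\|_\infty^{-1/2}>j\epsilon^{-1/2}-A.
\end{equation*}
This is the lower bound in \eqref{e3}.

Conversely, let $R>j\epsilon^{-1/2}$, and choose $f\in C_c^\infty(B(0;R))$ with $\|f\|_2=1$ and $\|Df\|_2^2<\epsilon$. Let $g$ be a periodic solution of $-\Delta g=\sum_{z\in\Z^m}\delta_z-1$. We apply Lemma \ref{lem4} with $\tau=1$ and $w(x)=N^{-2}(g(Nx)-\min g)$. Then $I=O(N^{-2})$. For large $N$ we obtain a connected $\Omega\subset B(0;R)$ with $G(\Omega)\le\lambda(\Omega)<1+\epsilon$. So the infimum in \eqref{e3} is at most $\omega_mj^m\epsilon^{-m/2}(1+\epsilon)^{m/2}$.
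\hspace*{\fill}$\square$

\section{Proof of Theorem \ref{the2}\label{sec3}}

Both bounds reduce to Nash's inequality. Carlen and Loss \cite{CL} proved that for $f\in H^1(\R^2)\cap\Leb^1(\R^2)$,
\begin{equation}\label{e16}
\|Df\|_2\|f\|_1\ge\tfrac12\pi^{1/2}j_1\|f\|_2^2,
\end{equation}
with equality for the non-negative function $(J_0(|x|)-J_0(j_1))1_{\{|x|<j_1\}}$.

We begin with the upper bound. The holes will lie on patches of triangular lattice, with density roughly proportional to this extremal function.

Let $\mathcal T\subset\R^2=\mathbb C$ be the triangular lattice of density $1$, and let $g$ be the periodic solution with mean $0$ of $-\Delta g=\sum_{z\in\mathcal T}\delta_z-1$. Baernstein \cite{Ba} proved that for each $t>0$ the heat kernel $p(0,\cdot\,;t)$ of $\mathbb C/\mathcal T$ is smallest at the centre $z_0$ of a lattice triangle. As $g=\int_0^\infty(p(0,\cdot\,;t)-1)\,dt$, we have $\min g=g(z_0)$. Furthermore
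\begin{equation*}
g(z)+g(z+z_0)+g(z-z_0)=g(\sqrt{-3}\,z),
\end{equation*}
since both sides are periodic, have mean $0$, and have the same Laplacian. Letting $z\to0$ gives
\begin{equation*}
\min g=-\kappa,\qquad\kappa=\frac{\log3}{8\pi}.
\end{equation*}

Let $\epsilon>0$, let $B$ be a disc, and let $0\le f\in C_c^\infty(B)$ with $\|f\|_2=1$. Choose finitely many $0\le\chi_i\in C_c^\infty(\R^2)$ with $\sum\chi_i=1$ on $B$, and numbers $\rho_i>0$, such that
\begin{equation}\label{e17}
\sum_i\rho_i|\supp\chi_i|<1,\qquad\sum_i\rho_i^{-1}\int\chi_if^2\le\|f\|_1^2+\epsilon.
\end{equation}
For example, take slightly mollified indicator functions of small squares $Q_i$, and $\rho_i$ proportional to $\delta+\max_{Q_i}f$, with $\delta$ small. Let $\Gamma(x)=-\frac1{2\pi}\log|x|$, and put
\begin{gather*}
b=\kappa\sum_i\rho_i^{-1}\chi_i,\qquad f_i=(1-n^{-1}\Delta b)\chi_i,\qquad g_i(x)=\rho_i^{-1}g\big((n\rho_i)^{1/2}x\big),\\
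r_i=\Gamma*\big(2\dv(g_iDf_i)-g_i\Delta f_i\big),\qquad w=\frac1n\Big(\epsilon+b+\sum_i(f_ig_i+r_i)\Big).
\end{gather*}
For large $n$ we have $1-n^{-1}\Delta b>0$. Since $\Delta(f_ig_i+r_i)=f_i\Delta g_i$, we find that $\Delta w=1$ on $B\setminus Z$ and $w=\infty$ on $Z$, where
\begin{equation*}
Z=B\cap\bigcup_i\big(\{\chi_i>0\}\cap(n\rho_i)^{-1/2}\mathcal T\big).
\end{equation*}
By \eqref{e17}, $\#Z\le n$ for large $n$.

As $n\to\infty$, $g_i\to0$ weakly in $\Leb^4_{\rm loc}$, and $f_i\to\chi_i$ in $C^2$. Hence $r_i\to0$ weakly in $W^{1,4}(B)$, and therefore uniformly on $B$. Since $\sum f_ig_i\ge-(1-n^{-1}\Delta b)b$, we have $w\ge0$ on $B$ for large $n$. Moreover
\begin{equation*}
\lim_{n\to\infty}n\int wf^2=\epsilon+\int bf^2\le\epsilon+\kappa(\|f\|_1^2+\epsilon).
\end{equation*}
We apply Lemma \ref{lem4} with $\tau=I^{1/2}/\|Df\|_2$, and then let $\epsilon\downarrow0$. This gives
\begin{equation*}
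\limsup_{n\to\infty}n^{1/2}(G_n-1)\le2\kappa^{1/2}\|Df\|_2\|f\|_1.
\end{equation*}
Letting $f$ approach the normalised extremal function in \eqref{e16} proves the upper bound in \eqref{e4}.

We turn to the lower bound. Let $\Omega$ have at most $n$ holes, and let $\Omega'\Subset\Omega$ be smooth and connected. We fill in those holes of $\Omega'$ which are contained in $\Omega$. Each remaining hole of $\Omega'$ contains a hole of $\Omega$. So in the definition of $G_n$ we may assume \eqref{e8}.

We use the notation of Section \ref{sec2}. Along a subsequence, choose sets $\Omega=\Omega_n$ satisfying \eqref{e8}, with at most $n$ holes, such that
\begin{equation*}
n^{1/2}E_1\to e_1,\qquad n^{1/2}E_2\to e_2,\qquad e_1+e_2=\liminf_{n\to\infty}n^{1/2}(G_n-1)<\infty.
\end{equation*}
Put $\ell=n^{-1/4}$ and $\Psi_n(y)=\ell^{-1}\Psi(y/\ell)$. By \eqref{e14}, $\|\Psi_n\|_2\to1$. The number of holes enters through the following estimate.

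\begin{lemma}\label{lem5}
For all $t>0$ and $K>0$,
\begin{equation*}
\limsup_{n\to\infty}\int\min\{t\Psi_n,K^2\Psi_n^2\}\le4e_2+\frac\pi2t^2.
\end{equation*}
\end{lemma}
\begin{proof}
Fix $L>0$ and $T\in(0,1)$. Let $\Phi\in C^2(\R^2)$ be the convolution of $\varphi$ with the probability density $(2\pi L^2\ell^2)^{-1}e^{-|x|/(L\ell)}$. Then $\Phi>0$, and
\begin{equation}\label{e18}
|D\Phi|\le\frac\Phi{L\ell},\qquad\Delta\Phi\le\frac\Phi{L^2\ell^2},\qquad\|\Phi-\varphi\|_2\le2L\ell\lambda(\Omega)^{1/2}.
\end{equation}
By the maximum principle each bounded component of $\{u>T\}$ contains a hole of $\Omega$. Choose one point in each such component. This gives a set $Z$ with $\#Z\le n$. Let
\begin{equation*}
d(x)=\min\{\dist(x,\{u>T\}),K\ell\},\qquad\tilde d(x)=\min\{\dist(x,Z),K\ell\}.
\end{equation*}

We first bound $\int d^2\Phi^2$. The function $H=d^2/4$ is supported in the compact subset $\{u\le T\}$ of $\Omega$, and $|DH|\le K\ell/2$. Since $H(x)-|x|^2/4$ is concave, $\Delta H$ is a measure with $\Delta H\le1$. Using $\Delta u=1$ in $\Omega$, $u\ge0$, \eqref{e18}, and $\int u\varphi^2\le E_2$, we obtain
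\begin{align}\label{e19}
\frac14\int d^2\Phi^2=\int u\,\Delta(H\Phi^2)&\le\Big(1+\frac KL\Big)^2\int_{\{u\le T\}}u\Phi^2\nonumber\\
&\le\Big(1+\frac KL\Big)^2\Big(E_2^{1/2}+2L\ell\big(T\lambda(\Omega)\big)^{1/2}\Big)^2.
\end{align}

Next we replace $d$ by $\tilde d$. Let $\delta>0$, $N=\{\tilde d>d+\delta\ell\}$, and $x\in N$. Some component of $\{u>T\}$ meets $B(x;\tilde d(x)-\delta\ell)$. This component is unbounded or meets $Z$, so it is not contained in $B(x;\tilde d(x))$. Hence $u>T$ on a path in $\overline{B(x;K\ell)}$ whose endpoints are at least $\delta\ell$ apart.

Let $r=2K\ell$. Consider the chords of $B(x;r)$ which meet this path and are perpendicular to the segment joining its endpoints. Each has length at least $r$, so the integral of $r^{-1}u+|Du|$ along it is at least $T$. Integrating over these chords, and using Lemma \ref{lem1}, gives for large $n$
\begin{equation*}
T\delta\ell\le CK\ell\big(u(x)+4K^2\ell^2\big)^{1/2}.
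\end{equation*}
So for large $n$, $u$ is bounded from below on $N$ by a positive constant independent of $n$. As $E_2\to0$, we get $\int_N\varphi^2\to0$, and so $\int_N\Phi^2\to0$. Outside $N$ we have $\tilde d^2-d^2\le2K\delta\ell^2$. Since $\delta$ was arbitrary,
\begin{equation}\label{e20}
\int\tilde d^2\Phi^2\le\int d^2\Phi^2+o(\ell^2).
\end{equation}

Finally we bound $\int\tilde d^2\Phi^2$ from below. At each $x\in\R^2$,
\begin{equation*}
\tilde d^2\Phi^2\ge\min\{t\ell^3\Phi,K^2\ell^2\Phi^2\}-\sum_{z\in Z}1_{B(z;K\ell)}\big(t\ell^3\Phi-|x-z|^2\Phi^2\big)_+.
\end{equation*}
By \eqref{e18}, $e^{-K/L}\le\Phi/\Phi(z)\le e^{K/L}$ on $B(z;K\ell)$. Since $\int(a-b|x|^2)_+\,dx=\pi a^2/(2b)$ for $a,b>0$, each term of the sum has integral at most $\frac\pi2t^2\ell^6e^{4K/L}$. As $n\ell^4=1$,
\begin{equation}\label{e21}
\ell^{-2}\int\tilde d^2\Phi^2\ge\int\min\{t\ell\Phi,K^2\Phi^2\}-\frac\pi2t^2e^{4K/L}.
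\end{equation}
The derivative of $s\mapsto\min\{t\ell s,K^2s^2\}$ is at most $2K^2s$, and $\|\Phi-\psi1_F\|_2\to0$ by \eqref{e14} and \eqref{e18}. By equimeasurability and scaling, the integral on the right of \eqref{e21} therefore equals $\int\min\{t\Psi_n,K^2\Psi_n^2\}+o(1)$. We combine \eqref{e19}--\eqref{e21}, and let $n\to\infty$, $T\downarrow0$ and $L\to\infty$, in that order.
\end{proof}

Let $X$ be a bounded Lipschitz vector field on $\R^2$. Lemma \ref{lem3}, applied to $x\mapsto\ell X(\ell x)$, gives
\begin{equation}\label{e22}
\limsup_{n\to\infty}\int\big(\dv X-|X|^2\big)\Psi_n^2\le e_1.
\end{equation}
The $\Psi_n$ are radially decreasing and bounded in $\Leb^2$, so $\Psi_n(y)\le C/|y|$. By Helly's theorem a subsequence converges a.e., and in $\Leb^2$ on each annulus, to a function $f\ge0$. Taking $X(y)=y/\max\{|y|,\delta\}$ in \eqref{e22}, and $t=1$ in Lemma \ref{lem5}, gives respectively
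\begin{equation*}
\limsup_{n\to\infty}\int_{|y|<\delta}\Psi_n^2\le\frac{(e_1+1)\delta}2,\qquad\limsup_{n\to\infty}\int_{|y|>CK^2}\Psi_n^2\le\frac{4e_2+2}{K^2}.
\end{equation*}
Hence $\Psi_n\to f$ in $\Leb^2(\R^2)$, and $\|f\|_2=1$.

By \eqref{e22} and homogeneity, $|\int f^2\dv X|\le2e_1^{1/2}\|fX\|_2$ for all $X\in C_c^\infty$. By the Riesz representation theorem $D(f^2)=2fY$, where $\|Y\|_2^2\le e_1$. Applying the chain rule to $(f^2+\delta)^{1/2}$, and letting $\delta\downarrow0$, shows that $\|Df\|_2^2\le e_1$.

Lemma \ref{lem5} and Fatou's lemma give, as $K\to\infty$, that $t\|f\|_1\le4e_2+\frac\pi2t^2$ for all $t>0$. Thus $\|f\|_1^2\le8\pi e_2$. We conclude by \eqref{e16} that
\begin{equation*}
e_1+e_2\ge\|Df\|_2^2+\frac{\|f\|_1^2}{8\pi}\ge\frac{2\|Df\|_2\|f\|_1}{(8\pi)^{1/2}}\ge\frac{j_1}{\sqrt8}.
\end{equation*}
\hspace*{\fill}$\square$

\section{Proof of Theorem \ref{the3}\label{sec4}}

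For $0<L<\pi/k$ put $w=2k\tan(kL/2)$. For $0\le y<L$ define
\begin{gather*}
p(y)=\frac{1-e^{-hy}}h+\frac{e^{-hy}}w,\qquad r=\frac1p,\\
f(y)=e^{-hy/2}\sin k(L-y),\qquad q=-\frac{f'}f=\frac h2+k\cot k(L-y).
\end{gather*}
The expression in braces in \eqref{e5} equals $\int_0^Lp$. By direct calculation, $f''+hf'+\Lambda f=0$, $r(0)=w$, and
\begin{equation}\label{e23}
r'=r(h-r),\qquad q'=\Lambda-hq+q^2,\qquad wq(0)=\Lambda-\tfrac14(h-w)^2.
\end{equation}
With $s=hL$, $x=k^2L^2$, $\gamma=\frac{kL}2\cot\frac{kL}2$ and $\mu=\frac12\coth\frac s2-\frac1s$, we also have
\begin{equation}\label{e24}
k^2\int_0^Lp=\frac{\gamma+x(\frac12+\mu)}{1+s(\frac12+\mu)}.
\end{equation}
For fixed $h$, the right-hand side extends to a continuous function of $(k,kL)\in(0,\infty)\times[0,\pi]$. Hence $\F$ is continuous in $\Lambda$.

To prove (i) we combine Cheeger's argument with the vector field method of Hersch \cite{He}, using coefficients which depend on $v_\Omega$. The next lemma provides these coefficients.

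\begin{lemma}\label{lem6}
There exist $L\in(0,\pi/k)$ and smooth functions $a\ge0$, $B>0$, $S\ge0$ on $[0,L)$ such that
\begin{equation}\label{e25}
ha-a^2+rB-S=\Lambda,\qquad a'=2aB-2S,\qquad(rB)'=r(B^2+S).
\end{equation}
\end{lemma}
\begin{proof}
We only consider those $L$ for which $w\le h$. Then $r$ is non-decreasing, $w\le r\le we^{hL}$, and $q(0)>0$ by \eqref{e23}. So $qr$ increases strictly to $\infty$. Define
\begin{equation}\label{e26}
a(y)=\frac2{f(y)^2r(y)^2}\int_y^L(qr-\Lambda)f^2r^2.
\end{equation}
Since $2\int_y^Lqf^2=f(y)^2$, we have $a\le r(L)^3w^{-2}\le we^{3hL}$. So $a(0)<\frac12(h-w)$ for small $L$. If $w=h$, then $q(0)r(0)=\Lambda$, and $a(0)>0$. By continuity we may fix $L$ such that
\begin{equation}\label{e27}
a(0)=\tfrac12(h-w)>0.
\end{equation}

Put $B=q-a$, and define $S$ by the first equation in \eqref{e25}. Differentiating \eqref{e26} gives
\begin{equation*}
a'=2a(q+r-h)+2\Lambda-2qr=2aB-2S.
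\end{equation*}
By \eqref{e23}, $q'=B(q+a+r-h)-S$. Hence
\begin{equation}\label{e28}
B'=B(B+r-h)+S,
\end{equation}
which gives the third equation in \eqref{e25}. It remains to check the signs.

The function $af^2r^2$ is positive at $0$ and tends to $0$ at $L$. Its derivative $2(\Lambda-qr)f^2r^2$ changes sign once, from positive to negative. So $a>0$.

Since $a$ is bounded, $B$ and $S$ tend to $\infty$ as $y\uparrow L$. At a zero of $B$, \eqref{e28} gives $B'=S=ha-a^2-\Lambda<0$. This is impossible at the last zero, so $B>0$.

By \eqref{e23} and \eqref{e27}, $S(0)=-(a(0)-\frac12(h-w))^2=0$. At any zero of $S$, \eqref{e25} gives
\begin{equation*}
S'=2aB(h-2a)+rB^2=B(\Lambda+ha-3a^2).
\end{equation*}
This has the sign of $a_*-a$, where $a_*$ is the positive root of $\Lambda+ha-3a^2$. Suppose that $(y_1,y_2)$ is a maximal interval on which $S<0$. Then $S$ vanishes at both endpoints, and $S'(y_1)\le0\le S'(y_2)$. So $a(y_1)\ge a_*\ge a(y_2)$. But $a'=2aB-2S>0$ on $(y_1,y_2)$. This contradiction shows that $S\ge0$.
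\end{proof}

\noindent{\it Proof of Theorem \ref{the3}}(i).
By continuity of $\F$, it suffices to show that $h(\Omega)\ge h$ and $\|v_\Omega\|_\infty\le\F(h,\Lambda)$ imply $\lambda(\Omega)\ge\Lambda$. Take $L,a,B,S$ from Lemma \ref{lem6}. Since $0<v_\Omega\le\int_0^Lp$, there is a smooth $Y:\Omega\to[0,L)$ with $v_\Omega=\int_Y^Lp$. Below, $a,B,S,r$ are evaluated at $Y$, so that $Dv_\Omega=-DY/r$.

Let $\phi\in C_c^\infty(\Omega)$. Testing $-\Delta v_\Omega=1$ with $rB\phi^2$, and using \eqref{e25}, gives
\begin{equation*}
\int rB\phi^2=-\int\big(2B\phi\,D\phi\cdot DY+(B^2+S)\phi^2|DY|^2\big).
\end{equation*}
Choose a measurable unit vector field $\xi$ with $\xi\cdot D(a\phi^2)=|D(a\phi^2)|$. By the coarea formula and the definition of $h(\Omega)$,
\begin{equation*}
h\int a\phi^2\le\int|D(a\phi^2)|=\int\big(2a\phi\,\xi\cdot D\phi+(2aB-2S)\phi^2\,\xi\cdot DY\big).
\end{equation*}
We add these two relations, and put $X=a\xi-B\,DY$. Since $S\ge0$,
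\begin{align*}
\int(ha+rB)\phi^2&\le\int\Big(2\phi\,D\phi\cdot X-\phi^2|X|^2+\big(a^2+S-S|\xi+DY|^2\big)\phi^2\Big)\\
&\le\int|D\phi|^2+\int(a^2+S)\phi^2.
\end{align*}
By the first equation in \eqref{e25}, this reads $\int|D\phi|^2\ge\Lambda\int\phi^2$.
\hspace*{\fill}$\square$

\medskip
\noindent{\it Proof of Theorem \ref{the3}}(ii).
We treat $m=3$; for $m>3$ take the product with a flat torus. Let $L\in(0,\pi/k)$ be arbitrary, and let $0<\delta<L/2$. Choose a smooth even function $\rho(y)=we^{h|y|}+\sigma(y)$, where $\sigma\ge0$ is supported in $[-\delta,\delta]$, and $\int_0^\delta\sigma=1$. Choose a smooth even $\alpha$ which equals $|h-w|+\delta$ for $|y|\le\delta$, equals $\delta$ for $|y|\ge2\delta$, and lies between these values elsewhere. On $M=\R^2\times\mathbb S^1$, with coordinates $(z,y,\vartheta)$, take the metric
\begin{equation*}
\alpha(y)^{-2}dz^2+dy^2+\big(e^z\alpha(y)\rho(y)\big)^2d\vartheta^2.
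\end{equation*}
It is complete, with volume element $e^z\rho\,dz\,dy\,d\vartheta$. Let $\Omega=\{|z|<\delta^{-1},\,|y|<L\}$.

The function $\int_{|y|}^L\rho(t)^{-1}\big(\int_0^t\rho\big)dt$ is a positive solution of $-\Delta v=1$ in $\Omega$, and its integrand is at most $p(t)$. Hence $\|v_\Omega\|_\infty\le\int_0^Lp$.

Let $\zeta$ be the odd function with $\rho\zeta=w(e^{hy}-1+\int_0^y\sigma)$ for $y\ge0$, and let $\xi=\zeta\,\partial_y+\alpha\sigma\rho^{-1}\partial_z$. Then
\begin{equation*}
|\xi|\le|\zeta|+\frac\sigma\rho\le1,\qquad\dv\xi=h+(\alpha+w-h)\frac\sigma\rho\ge h.
\end{equation*}
So $h(\Omega)\ge h$ by the divergence theorem.

Let $f_\delta(y)=f(\max\{|y|,\delta\})$. The test function $e^{-z/2}\cos(\pi\delta z/2)f_\delta(y)$ gives
\begin{equation*}
\lambda(\Omega)\le\frac{\int_0^L\big((f_\delta')^2+\frac14(1+\pi^2\delta^2)\alpha^2f_\delta^2\big)\rho}{\int_0^Lf_\delta^2\rho}.
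\end{equation*}
Let $J=\int_0^Lf^2we^{hy}\,dy$. As $\delta\downarrow0$, the denominator tends to $J+f(0)^2$. After an integration by parts, the limit of the numerator is
\begin{equation*}
\Lambda J+\big(wq(0)+\tfrac14(h-w)^2\big)f(0)^2=\Lambda\big(J+f(0)^2\big),
\end{equation*}
by \eqref{e23}. Thus $\limsup_{\delta\downarrow0}\lambda(\Omega)\le\Lambda$. Part (ii) follows by carrying out this construction with $\Lambda$ slightly decreased, minimising over $L$, and using the continuity of $\F$.
\hspace*{\fill}$\square$

\medskip
\noindent{\it Proof of Theorem \ref{the3}}(iii).
If $h(\Omega)=0$, then \eqref{e6} is \eqref{e1}. Otherwise we apply (i) with $h=h(\Omega)$ and $\Lambda\downarrow\lambda(\Omega)$. Since $\Lambda-\frac1{10}h^2=k^2+\frac3{20}h^2$, it suffices to prove that $(k^2+\frac3{20}h^2)\int_0^Lp\ge1$ for all $L$. By \eqref{e24} this is equivalent to
\begin{equation}\label{e29}
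Q:=\Big(\gamma+\frac x2\Big)\Big(1+\frac{3s^2}{20x}\Big)-1-\frac s2\ge\mu\Big(s-x-\frac{3s^2}{20}\Big),
\end{equation}
for $s>0$ and $0<x<\pi^2$. We have $0\le\mu\le s/12$. The power series $1-\gamma=\frac x{12}+\frac{x^2}{720}+\dots$ has positive coefficients, and its sum at $x=\pi^2$ is $1$. Hence
\begin{equation}\label{e30}
\gamma\ge1-\frac x{\pi^2},\qquad\gamma\ge1-\frac x{12}-\Big(1-\frac{\pi^2}{12}\Big)\frac{x^2}{\pi^4}\ge1-\frac x{12}-\frac{x^2}{540}.
\end{equation}
As $x<10$, the second bound gives
\begin{equation*}
Q\ge\frac{(5x-3s)^2}{60x}+\frac{s^2}{17}-\frac{x^2}{540}.
\end{equation*}
By Cauchy-Schwarz the first two terms add up to at least $25x^2/753$, so $Q\ge0$. If the right-hand side of \eqref{e29} is positive, then $x<s-\frac3{20}s^2\le\frac53$. In that case
\begin{equation*}
Q-\frac{s(s-x)}{12}\ge0.248\,x^2-0.217\,xs+0.065\,s^2\ge0.
\end{equation*}
This proves \eqref{e29}, and hence \eqref{e6}.

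Finally let $k=1$, $L=3h/5$, and $h\downarrow0$. By \eqref{e24}, $\F(h,1+\frac14h^2)\le1-\frac3{20}h^2+O(h^4)$. By (ii) there are sets with $h(\Omega)\ge h$ and $\lambda(\Omega)-\|v_\Omega\|_\infty^{-1}\le\frac1{10}h^2+O(h^4)$.
\hspace*{\fill}$\square$

\section{Proof of Corollary \ref{cor}\label{sec5}}

We may assume that $r(\Omega)=1$. Ba\~nuelos and Carroll \cite{BC} proved that the expected lifetime in $\Omega$ of Brownian motion with generator $\frac12\Delta$ is at most $3.228\,r(\Omega)^2$. In our normalisation,
\begin{equation}\label{e31}
\|v_\Omega\|_\infty\le1.614.
\end{equation}

By passing to components and filling in holes, $h(\Omega)$ is the infimum of $P/A$ over smooth simply connected $E\Subset\Omega$ with area $A$ and perimeter $P$. For such a set let $d(x)=\dist(x,\R^2\setminus E)$, and $A(t)=|\{d>t\}|$. By a theorem of Sz.-Nagy \cite{SN}, the length $-A'(t)$ of $\{d=t\}$ is at most $P$ for a.e.\ $t>0$. So $A(t)\ge A-Pt$. Taking $t=1$ gives $h(\Omega)\ge1$, as in \cite{Ma}. Furthermore
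\begin{equation*}
\int_Ed^2\ge\frac{A^3}{3P^2},\qquad\int_Ev_E\ge\frac{A^3}{3P^2}.
\end{equation*}
The first inequality follows by integrating $2tA(t)$. The second is P\'olya's \cite{Po}; it follows from $\int v_E\ge2\int\phi-\int|D\phi|^2$ with $\phi=P^{-1}\int_0^dA(t)\,dt$. Since $\Delta(d^2/4)\le1$, and $d^2$ vanishes to second order on $\partial E$,
\begin{equation*}
\int_E\big(\|v_\Omega\|_\infty-v_E\big)\ge\int_E\big(\|v_\Omega\|_\infty-v_E\big)\Delta(d^2/4)=\frac14\int_Ed^2.
\end{equation*}
Hence $\|v_\Omega\|_\infty\ge\frac5{12}A^2P^{-2}$, and so $\|v_\Omega\|_\infty h(\Omega)^2\ge\frac5{12}$. By \eqref{e6}, $G(\Omega)\ge\frac{25}{24}$.

Next let $h=1$ and $\Lambda=0.73$, so that $k^2=0.48$. By the first bound in \eqref{e30},
\begin{equation*}
k^2\int_0^Lp\ge\Xi(L):=0.48\,(L-1+e^{-L})+(1-e^{-L})\big(L^{-1}-0.049\,L\big).
\end{equation*}
Since $(1-e^{-L})/L$ is convex, $\Xi''(L)\ge(0.48-0.098)e^{-L}>0$. Moreover $\Xi(1)>0.7777$ and $-0.01<\Xi'(1)<0<\Xi'(1.1)$. So $\Xi>0.776$ on $(0,\infty)$, and $\F(1,0.73)>1.616$. By \eqref{e31} and Theorem \ref{the3}(i), $\lambda(\Omega)>0.73$.
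\hspace*{\fill}$\square$

\end{document}
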